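# Rational subsets of nilpotent groups: bounded generation and sharp decidability thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shafrir proved that if $G$ is nilpotent and $[G,G]$ has Hirsch length 1, then every finitely generated submonoid of $G$ is a product of cyclic submonoids. We extend this from submonoids to all rational subsets and prove the converse. This proves Bodart's conjecture that rational subset membership is decidable in every Heisenberg group $H_{2n+1}(\mathbb Z)$. We also show that rational subset membership can be undecidable when $[G,G]$ has Hirsch length 2, and submonoid membership when it has Hirsch length 3. Both values are optimal. Finally, we make the bound in Shafrir's theorem logarithmic in the numerical data.

## 1. Introduction

Write $\mathbb N=\{0,1,\dots\}$, and write $S^*$ for the monoid generated by $S$. A subset of a group $G$ is *rational* if it is the image of a regular language over a finite subset of $G$. It is *bounded* if it is a finite union of sets $g_0h_1^*g_1\cdots h_k^*g_k$. By conjugating the $h_i$, each such set can be put in the form $h_1^*\cdots h_k^*g$. A monoid is *boundedly generated* if it is a finite product of cyclic submonoids. The *knapsack problem* asks whether $g\in h_1^*\cdots h_k^*$.

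For a finitely generated (f.g.) virtually nilpotent group $G$, let $\delta(G)$ be the Hirsch length of $[H,H]$, where $H$ is any nilpotent subgroup of finite index. This does not depend on $H$.

### Previous results

* Shafrir [S1] proved that f.g. submonoids of nilpotent groups with $\delta=1$ are effectively boundedly generated. Using a reduction of Bodart [B], he deduced that submonoid membership is decidable in nilpotent groups with $\delta\le2$.
* Bodart [B] proved that rational subsets of $H_3(\mathbb Z)$ are effectively bounded and have decidable membership. He conjectured decidability for all $H_{2n+1}(\mathbb Z)$ [B, Conjecture A]. This is also the first open problem in [S1].
* Knapsack [KLZ] and submonoid membership [R] are undecidable in sufficiently large nilpotent groups of class 2, such as large direct powers of $H_3(\mathbb Z)$.
* Results of Lejeune, Rigo and Rosenfeld [LRR, §§3, 5] imply that the positive monoid of the free class-2 nilpotent group of rank 3 is not boundedly generated. This group has $\delta=3$.

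### New results

**Theorem A.** *For a f.g. virtually nilpotent group $G$, the following are equivalent.*

1. *$\delta(G)\le1$.*
2. *Every regular language over a finite subset of $G$ contains a finite union of languages $u_0v_1^*u_1\cdots v_k^*u_k$ that has the same image in $G$.*
3. *Every rational subset of $G$ is bounded.*

*When these hold, the union in (2) is computable from an automaton and a finite presentation of $G$.*

Applied to the language $S^*$, (2) recovers Shafrir's theorem: the submonoid is the product of all the $u_i^*$ and $v_i^*$, taken in order.

Let $E$ be the group of pairs $(f,p)$, where $f\in\mathbb Z[X]$ has degree at most 2 and $p\in\mathbb Z$, with product

$$(f,p)(g,q)=\big(f(X)+g(X+p),\;p+q\big).\tag{1}$$

This is a lattice in the Engel group. It has class 3, Hirsch length 4 and $\delta(E)=2$.

**Theorem B.**

1. *Rational subset membership is decidable, uniformly, in f.g. virtually nilpotent groups with $\delta\le1$. In particular, Bodart's conjecture holds.*
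2. *For some $n$, the group $E\times\mathbb Z^n$, which has $\delta=2$, contains a fixed product of cyclic subgroups with undecidable membership.*
3. *For the same $n$, the group $E\times\mathbb Z^n\times H_5(\mathbb Z)$, which has $\delta=3$, contains a fixed f.g. submonoid with undecidable membership.*

The thresholds for nilpotent groups are therefore exact:

| Problem | Always decidable | Undecidable in some group |
|---|---|---|
| Knapsack | $\delta\le1$ [KLZ, S1] | $\delta=2$ (new) |
| Rational subset membership | $\delta\le1$ (new) | $\delta=2$ (new) |
| Submonoid membership | $\delta\le2$ [S1] | $\delta=3$ (new) |

In particular, $E\times\mathbb Z^n$ has decidable submonoid membership and undecidable knapsack problem. This answers the first part of [B, Question B].

**Theorem C.** *Let $G$ have class 2, with $[G,G]=\mathbb Z\times G_0$ and $|G_0|=e<\infty$. Let $x_1,\dots,x_n\in G$, and suppose that the $\mathbb Z$-components of all $[x_i,x_j]$ have absolute value at most $b$, where $b\ge1$. Then*

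$$\{x_1,\dots,x_n\}^*=(x_1^*\cup\dots\cup x_n^*)^k\quad\text{for some }k=O\big(n^2+n\log(be)\big).$$

*The implied constant is absolute. In particular, the monoid is a product of $nk$ cyclic submonoids.*

The bound in [S1] is $k=4ne(b^2+1)$, and [S1] asks for polylogarithmic dependence on $b$ and $e$. Theorem C provides this, at the price of a term quadratic in $n$.

## 2. Rearranging paths while preserving area

Fix a finite directed multigraph with $N$ vertices. Fix also an integer-valued function $\beta$ on ordered pairs of edges, with $|\beta|\le b$ and $b\ge1$. The *area* of a path $w=e_1\cdots e_n$ is

$$A(w)=\sum_{i<j}\beta(e_i,e_j).$$

A *rearrangement* of $w$ is a path with the same endpoints that uses each edge the same number of times. The following two facts are immediate from the definition of $A$.

* **(F1)** Replacing a factor $v$ of a path by a rearrangement $v'$ changes the area by $A(v')-A(v)$. This has absolute value at most $b|v|^2$.
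* **(F2)** If $c$ and $u$ are closed paths at the same vertex, then $A(c^iuc^{n-i})$ is an affine function of $i\in\{0,\dots,n\}$.

A *cycle* is a nonempty closed path with no repeated vertex other than its endpoints. Cycles with different base points count as different. Let $r$ be the number of cycles. Each has length at most $N$.

A *block* is a single edge or a positive power of a cycle. The *complexity* $\|w\|$ is the least number of blocks whose concatenation is $w$.

**Theorem 2.1.** *There is a constant, computable from the graph and $b$, such that every path has a rearrangement with the same area and with complexity at most that constant.*

The proof first lowers the complexity at the cost of a bounded error in area, whose sign we can choose. It then cancels such errors against each other.

Call $w$ *reduced* if no rearrangement with the same area has smaller complexity. We must bound the complexity of reduced paths. By (F1):

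* **(F3)** In a shortest block factorization of a reduced path, any $k$ consecutive blocks form a reduced path of complexity $k$.

Put $C=(r+1)N$.

**Lemma 2.2.** *Every path $v$ has rearrangements $v^-,v^+$ of complexity at most $C$ with $A(v^-)\le A(v)\le A(v^+)$.*

*Proof.* Choose $v^-$ of least complexity among the rearrangements of area at most $A(v)$, and take a shortest block factorization of it.

No two blocks are powers of the same cycle. Indeed, by (F2), a factor $c^iuc^j$ can be replaced by one of $c^{i+j}u$ and $uc^{i+j}$ without increasing the area.

The other blocks are edges that are not loops. There cannot be $N$ of them in a row, since they would contain a cycle of length at least 2, which could be made into one block. Hence $\|v^-\|\le r+(r+1)(N-1)\le C$. The argument for $v^+$ is symmetric. ∎

**Lemma 2.3.** *Let $j,k\ge1$. Suppose that every reduced path using fewer than $j$ distinct edges has complexity less than $k$. Put*

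$$\ell=N^2k+N,\qquad L=C+\ell+N+2,\qquad K=(2r+1)(Nk+L),\qquad B=b(NL)^2.$$

*Let $w$ be a reduced path of complexity $K$ using at most $j$ distinct edges. Then $w$ has rearrangements $w',w''$ of complexity less than $K$ with*

$$A(w)-B\le A(w')<A(w)<A(w'')\le A(w)+B.$$

*Proof.* Take a shortest block factorization $w=c_1^{1+n_1}\cdots c_K^{1+n_K}$. Here each $c_i$ is either a cycle, or a non-loop edge with $n_i=0$. By (F3) and the hypothesis, any $k$ consecutive $c_i$ together use every edge of $w$.

**Step 1: concentrate the exponents.** Call $m\in\mathbb N^K$ *admissible* if
$$\sum_{i:\,c_i=c}m_i=\sum_{i:\,c_i=c}n_i\quad\text{for every }c.$$
For such $m$, the path $w(m)=\prod_i c_i^{1+m_i}$ is a rearrangement of $w$.

Choose an admissible $m^-$ of smallest support subject to $A(w(m^-))\le A(w)$. Suppose two indices $i,i'$ in its support had $c_i=c_{i'}$. By (F2), we could transfer the whole of one entry to the other without increasing the area, which would shrink the support. So the support has at most $r$ elements.

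Similarly, there is an admissible $m^+$ with at most $r$ nonzero entries and $A(w(m^+))\ge A(w)$. Let $S$ be the union of the two supports. As $|S|\le2r$, some interval $J$ of $Nk+L$ indices avoids $S$. From now on, $m$ denotes an admissible vector supported in $S$. Every such $w(m)$ contains the factor $\prod_{i\in J}c_i$.

**Step 2: choose two short factors.** Divide the first $Nk$ indices of $J$ into $N$ groups of $k$ consecutive indices. Two of the $N+1$ vertices at the boundaries of these groups coincide. Between them lies a closed path $s$, which is a product of consecutive blocks, has length at most $N^2k$, and visits every vertex of $w$.

Let $v$ be the product of the $c_i$ over the last $L$ indices of $J$, so $|v|\le NL$. Take $v^\pm$ from Lemma 2.2. Let $p(m)$ be $w(m)$ with this factor $v$ replaced by $v^-$. Then $p(m)$ has a factorization into at most $K-L+C$ blocks, in which $s$ is still a product of consecutive blocks.

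**Step 3: use $s$ to transport cycles.** A *small move* replaces a factor of length at most $NL$ by a rearrangement. It changes the area by at most $B$. We claim that $p(m^-)$ can be turned into $p(m^+)$ by small moves, through paths of complexity less than $K$.

We can pass from $m^-$ to $m^+$ by repeatedly transferring one unit from an index $i\in S$ to an index $i'\in S$ with $c_i=c_{i'}=c$. So it suffices to realize one such transfer.

Let $t$ be a closed factor of length at most $\ell$ that visits every vertex of $w$. If $t$ is followed by an edge $e$, we may replace $te$ by $et'$, where $t'$ is a cyclic rotation of $t$ based at the end of $e$. This is a small move, since $\ell+1\le NL$. We may likewise move $t$ one edge to the left, or rotate it in place to any rotation with the same base. Thus $t$ can slide to any position in the rest of the path.

Now perform the transfer as follows.

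1. Slide $s$ to the start of block $i$, where it becomes a rotation $s'$. Together with the first copy of $c$ in that block, it forms a closed factor $s'c$ of length at most $\ell$.
2. Slide this factor to the start of block $i'$, and rotate it back to $s'c$.
3. Leave $c$ there. Slide $s'$ to the original position of $s$, and rotate it back to $s$.

Every intermediate path is obtained from a path of complexity at most $K-L+C$ by inserting one closed path of length at most $\ell$. Cutting a block at an arbitrary point adds at most $N+1$ blocks. Hence every intermediate complexity is at most

$$K-L+C+\ell+N+1=K-1.$$

This proves the claim.

**Step 4: cross the value $A(w)$.** Finish with one more small move, replacing $v^-$ by $v^+$. We now have a sequence of rearrangements of $w$, all of complexity less than $K$, in which consecutive areas differ by at most $B$.

By (F1), the first area is at most $A(w(m^-))\le A(w)$, and the last is at least $A(w(m^+))\ge A(w)$. No area in the sequence equals $A(w)$, because $w$ is reduced. So two consecutive terms are the required $w'$ and $w''$. ∎

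*Proof of Theorem 2.1.* The hypothesis of Lemma 2.3 holds for $j=k=1$. We show that if it holds for $(j,k)$, then it holds for $(j+1,2BK)$. The theorem then follows by induction up to the number of edges.

Suppose a reduced path uses at most $j$ distinct edges and has complexity at least $2BK$. In a shortest factorization, choose disjoint factors $w_1,\dots,w_{2B}$ of $K$ blocks each. By (F3), Lemma 2.3 applies to each of them.

We use the classical one-dimensional Steinitz argument. Put $\sigma_0=0$. Given $\sigma_{i-1}$, let $\tilde w_i=w_i''$ if $\sigma_{i-1}\le0$, and let $\tilde w_i=w_i'$ otherwise. Put

$$\sigma_i=\sigma_{i-1}+A(\tilde w_i)-A(w_i).$$

The $2B+1$ integers $\sigma_i$ all lie in $(-B,B]$, so $\sigma_p=\sigma_q$ for some $p<q$. Replace $w_i$ by $\tilde w_i$ for $p<i\le q$. This preserves the area and lowers the complexity, a contradiction. ∎

## 3. Groups with $\delta\le1$

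We prove (1)⇒(2) in Theorem A, its effectivity, and Theorem B(1). The implication (2)⇒(3) is trivial.

For an integer bilinear form $\phi$ on $\mathbb Z^d$, let $D_\phi$ be $\mathbb Z^d\times\mathbb Z$ with product

$$(a,z)(a',z')=\big(a+a',\;z+z'+\phi(a,a')\big).$$

Let $\delta(G)\le1$. Replacing $G$ by $G\times\mathbb Z$, we may assume that $G$ is infinite. Let $H$ be a torsion-free nilpotent subgroup of finite index.

Then $H\cong D_\phi$ for some $\phi$. This is clear if $H$ is abelian. Otherwise, the preimage of the torsion subgroup of $H/[H,H]$ is an infinite cyclic normal subgroup. It is central, because $H$ is nilpotent, and the quotient by it is free abelian. Lifting a basis of the quotient and collecting gives the product above.

Such a subgroup and isomorphism can be found from a presentation of $G$. Enumerate the finite-index subgroups, with their coset tables and presentations, and search through Tietze transformations until the standard presentation of some $D_\phi$ appears.

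Let $T\ni1$ be a transversal of $H\backslash G$. Given an automaton over $G$, form a new one with states $(q,t)$, where $t\in T$. For each transition $q\xrightarrow{g}q'$ and each $t$, it has an edge

$$e:(q,t)\xrightarrow{g}(q',t'),\qquad\text{where }Htg=Ht'.$$

Its initial state is $(q_0,1)$, and $(q,t)$ is accepting when $q$ is. It accepts the same language.

Write $tgt'^{-1}=(a_e,z_e)\in D_\phi$, and put $\beta(e,e')=\phi(a_e,a_{e'})$. A path $w=e_1\cdots e_n$ from $(q_0,1)$ to $(q,t)$ then has value

$$\Big(\sum_i a_{e_i},\ \sum_i z_{e_i}+A(w)\Big)\cdot t.\tag{2}$$

So rearrangements that preserve the area preserve the value.

By Theorem 2.1, every element of the rational set is the value of an accepting path $c_1^{n_1}\cdots c_k^{n_k}$, with $k$ below a computable bound. Here each $c_i$ is a cycle with $n_i\ge1$, or a non-loop edge with $n_i=1$. We can list the finitely many possible sequences $(c_1,\dots,c_k)$. For each of them, all such choices of exponents give accepting paths. This proves statement (2) of Theorem A, effectively.

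To decide whether a given element belongs to the rational set, write it as $ht$ with $h\in H$ and $t\in T$. Consider each sequence ending in a state $(q,t)$. By formula (2), requiring the value to be $ht$ imposes $d$ linear equations and one equation of degree at most 2 on the $n_i$.

Grunewald and Segal [GS] give an algorithm that decides whether one quadratic equation, together with finitely many linear inequalities, has an integer solution. We eliminate the linear equations by parametrizing their integer solutions, and apply this algorithm, as in [KLZ, S1]. This proves Theorem B(1). ∎

## 4. Unbounded rational subsets when $\delta\ge2$

We now prove (3)⇒(1) in Theorem A. A bounded description of a set may use group elements unrelated to its automaton, so we need an obstruction that depends only on the set.

### 4.1. An arithmetic obstruction

Say that a subset of $\mathbb Q^2$ has *width at most $k$* if it is a finite union of *pieces*

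$$\{(L(n),Q(n)):n\in\mathbb N^j\},\qquad j\le k,$$

where $L,Q$ are rational polynomials with $\deg L\le1$ and $\deg Q\le2$. For $\varepsilon\in\{\pm1\}^m$, put

$$\Sigma(\varepsilon)=\Big\{\Big(\sum_i t_i,\ \sum_i\varepsilon_it_i^2\Big):\ t_i\in\mathbb N,\ t_1\ge\dots\ge t_m\Big\}.$$

**Lemma 4.1.** *If $\Sigma(\varepsilon_1,\dots,\varepsilon_m)$ has width at most $k$, then $k\ge m$.*

*Proof.* We use induction on $m$, the case $m=0$ being trivial. For $m\ge1$ the set is infinite, so $k\ge1$. Negating the second coordinate if necessary, assume $\varepsilon_1=1$. Put $\Sigma=\Sigma(\varepsilon)$ and $\Sigma'=\Sigma(\varepsilon_2,\dots,\varepsilon_m)$. It suffices to show that $\Sigma'$ has width at most $k-1$.

Every point $(S,T)$ of either set satisfies $|T|\le S^2$. We also need the following fact.

> (∗) Suppose $(S,T)$ runs through a sequence in $\Sigma$ with $S\to\infty$ and $(S^2-T)/(2S)\to s\in\mathbb R$. Then eventually $\big(s,\,T-(S-s)^2\big)\in\Sigma'$.

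To prove it, write $(S,T)=(t_1+S',\,t_1^2+T')$, where $t_1$ is the largest entry and $(S',T')\in\Sigma'$. Since $T\le t_1S$, we have $S^2-T\ge SS'$. So $S'$ is bounded, and hence so is $T'$. It follows that $(S^2-T)/(2S)=S'+o(1)$. The integer $S'$ therefore eventually equals $s$, which gives (∗).

Consider a piece $(L,Q)$ of $\Sigma$, and let $L_i$ be the coefficient of $n_i$ in $L$. Since $L\ge0$ on $\mathbb N^j$, we have $L_i\ge0$. If $L_i=0$, then $|Q|\le L^2$ forces $Q$ to be independent of $n_i$, and we delete that variable. So we may assume that all $L_i>0$.

Put $\Delta=L^2-Q$, which is nonnegative on $\mathbb N^j$. Call an index $i$ *flat* if $\Delta$ has no $n_i^2$ term. For flat $i$, define

$$s_i=\frac{\partial_i\Delta}{2L_i},\qquad Q_i=Q-(L-s_i)^2=-\Delta+2s_iL-s_i^2.$$

These polynomials have degrees at most 1 and 2 respectively, and neither depends on $n_i$. As $n_i\to\infty$ with the other variables fixed, $\Delta/(2L)\to s_i$. By (∗), $(s_i,Q_i)$ is a piece in at most $k-1$ variables that is contained in $\Sigma'$. We show that these finitely many pieces cover $\Sigma'$.

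Let $(s,T')\in\Sigma'$. Then $(t+s,\,t^2+T')\in\Sigma$ for all integers $t\ge s$. Some piece $(L,Q)$ contains infinitely many of these points, say at arguments $n^{(t)}$. Since all $L_i>0$, we may pass to a subsequence along which $n^{(t)}/t$ converges to a nonzero vector $v\ge0$.

Let $\Delta_2$ be the homogeneous quadratic part of $\Delta$. It is nonnegative on the real nonnegative orthant. Since $\Delta(n^{(t)})=2st+O(1)$, we have $\Delta_2(v)=0$. Choose $i$ with $v_i>0$. As $v$ minimizes $\Delta_2$ on the orthant, $\partial_i\Delta_2(v)=0$.

Let $\mathbf e_i$ be the $i$th unit vector. For each fixed $a\in\mathbb N$, we obtain

$$\Delta(n^{(t)}+a\mathbf e_i)=2st+o(t),\qquad L(n^{(t)}+a\mathbf e_i)=t+O(1).$$

Let $F_t(a)$ be the value of $Q-(L-s)^2$ at $n^{(t)}+a\mathbf e_i$. By (∗), we can fix $t$ so large that $(s,F_t(a))\in\Sigma'$ for $a=0,\dots,4s^2+2$. These $4s^2+3$ values of $F_t$ are integers in $[-s^2,s^2]$, so one value occurs three times. Since $F_t$ is a polynomial of degree at most 2, it is constant, equal to $F_t(0)=T'$.

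Thus $\Delta=2sL-s^2-T'$ along the line $n^{(t)}+a\mathbf e_i$. Hence $i$ is flat, $s_i(n^{(t)})=s$ and $Q_i(n^{(t)})=T'$. ∎

### 4.2. Two examples

Let $U$ be the group with product (1) in which $f=(f^{(1)},f^{(2)})$ is a pair of integer polynomials of degree at most 1.

**Lemma 4.2.** *The group $E$ has a two-generator submonoid that is not bounded. The group $U$ has a rational subset that is not bounded.*

*Proof.* In $E$, put
$$\tau=(0,1),\qquad y=(X^2,0),\qquad R=\{\tau,y\}^*.$$
Define functions $\mu,S,T$ on $E$ by writing $f=\mu X^2+2SX+T$.

In $U$, put

$$\tau=((0,0),1),\quad\sigma=((0,2X+1),1),\quad y=((X,0),0),\quad R=(\tau^*y\,\sigma^*y)^*.$$

Define $\mu,S,T$ on $U$ by $f^{(1)}=\mu X+S$ and $T=f^{(2)}(0)$.

In both cases $\mu$ is a homomorphism to $\mathbb Z$, and on the defining language of $R$ it counts the occurrences of $y$. Fix an even $m$. For a word with $m$ occurrences of $y$, let $t_i$ be the number of letters other than $y$ that precede the $i$th $y$ from the right. Every sequence $t_1\ge\dots\ge t_m\ge0$ arises in this way.

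In both groups, $S=\sum t_i$. In $E$, we have $T=\sum t_i^2$. In $U$, the identity $\sum_{p=a}^{a'-1}(2p+1)=a'^2-a^2$ gives $T=t_1^2-t_2^2+\dots-t_m^2$. So in each case the set

$$R_m=\{(S(g),T(g)):g\in R,\ \mu(g)=m\}$$

equals $\Sigma(\varepsilon)$ for some $\varepsilon\in\{\pm1\}^m$.

Suppose $R$ is a finite union of sets $h_1^*\cdots h_k^*g$. Padding with identity elements, we may use the same $k$ for all of them. We show that every $R_m$ has width at most $k$, which contradicts Lemma 4.1 for $m>k$.

Since $\mu\ge0$ on $R$, each $\mu(h_i)\ge0$. The condition $\mu(h_1^{n_1}\cdots h_k^{n_k}g)=m$ leaves finitely many choices for the exponents with $\mu(h_i)>0$. Fix such a choice. The other exponents range freely over $\mathbb N$.

If $h_i=(f_i,p_i)$, then $h_i^{n_i}$ contributes

$$\sum_{a=0}^{n_i-1}f_i\Big(X+ap_i+\sum_{l<i}n_lp_l\Big)$$

to the polynomial part of the product. Regard this, componentwise, as a polynomial in $X$ and the free exponents. Its total degree is at most $\deg f_i$ if $n_i$ is fixed, and at most $\deg f_i+1$ if $n_i$ is free. The factor $g$ behaves like a factor with fixed exponent.

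When $n_i$ is free, $\mu(h_i)=0$. This means $\deg f_i\le1$ in $E$, and $f_i^{(1)}$ is constant in $U$. So in $E$ the polynomial part has total degree at most 2. In $U$ its two components have total degrees at most 1 and 2. In both cases $S$ is affine and $T$ is at most quadratic in the free exponents, as required. ∎

### 4.3. Every group with $\delta\ge2$ involves one of the examples

A *section* of a group is a quotient of a subgroup.

**Lemma 4.3.** *If $\delta(G)\ge2$, then $E$ or $U$ is a section of $G$.*

*Proof.* Let $\mathfrak g$ be the rational Mal'cev Lie algebra of a torsion-free nilpotent subgroup of finite index. Then $\dim[\mathfrak g,\mathfrak g]\ge2$. We first find the Lie algebra of $E$ or $U$ as a quotient of a subalgebra of $\mathfrak g$.

*Case 1: $\mathfrak g$ has class at least 3.* Pass to its quotient of class 3. There are $x,y$ with $z=[x,[x,y]]\ne0$. Otherwise $[x,[y,w]]$ would be alternating, and the Jacobi identity would give $3[x,[y,w]]=0$ identically.

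Put $u=[x,y]$, and pass to the subalgebra generated by $x$ and $y$. If $[y,u]=\lambda z$, replace $y$ by $y-\lambda x$. Otherwise, factor out the central element $[y,u]$. We obtain an algebra with basis $x,y,u,z$ whose only nonzero basic brackets are $[x,y]=u$ and $[x,u]=z$. This is the Lie algebra of $E$.

*Case 2: $\mathfrak g$ has class 2.* We claim that some $x$ has $\dim[x,\mathfrak g]\ge2$. Suppose not, and choose independent brackets $[a,b]$ and $[c,d]$. Then $[a,d]$ and $[c,b]$ lie in both of the lines spanned by these brackets, so they vanish. Hence $[a+c,\mathfrak g]$ contains both $[a,b]$ and $[c,d]$, a contradiction.

So choose $x,a,b$ with $[x,a]$ and $[x,b]$ independent, and pass to the subalgebra they generate. If $[a,b]=\lambda[x,a]+\nu[x,b]$, replace $a,b$ by the commuting elements $a-\nu x$ and $b+\lambda x$. Otherwise, factor out $[a,b]$. We obtain the Lie algebra of $U$.

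By the Mal'cev correspondence, $G$ has a section isomorphic to a finite-index subgroup of $E$ or of $U$. That subgroup contains all $n$th powers, for some $n\ge1$. It therefore contains the image of the injective endomorphism
$$(f,p)\mapsto\big(n^3f(X/n),\,np\big),$$
since each element of this image is a product of two $n$th powers. So $E$ or $U$ is itself a section. ∎

Property (3) of Theorem A passes to quotients, by lifting the labels of an automaton. It also passes to subgroups: if $h_1^*\cdots h_k^*g$ lies in a subgroup, then so do $g$ and all the $h_i$. Lemmas 4.2 and 4.3 now complete the proof of Theorem A. ∎

Lifting the two generators of the monoid in $E$ gives a further consequence of Case 1.

**Corollary 4.4.** *If $G$ is f.g. nilpotent and $[G,[G,G]]$ is infinite, then some two-generator submonoid of $G$ is not boundedly generated.*

Applied to $E$, this shows that the hypothesis $\delta=1$ in Shafrir's theorem cannot be relaxed to $\delta\le2$, even for submonoids.

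## 5. Undecidability

*Proof of Theorem B(2).* We start from the Davis–Putnam–Robinson–Matiyasevich theorem [M], with auxiliary unknowns introduced for subexpressions. It gives a fixed finite system of integer equations of degree at most 2, in unknowns $x_1,\dots,x_d$, for which the following is undecidable: given $a\in\mathbb Z$, is there an integer solution with $x_1=a$?

**Step 1: reduce to two nonlinear equations.** Introduce unknowns $s$ and $z_{ij}$ for $1\le i,j\le d$. Put

$$Q=s-\sum_i x_i^2,\qquad F=\sum_{i,j}z_{ij}^2-2\sum_{i,j}z_{ij}x_ix_j+s^2.$$

When $Q=0$, we have $F=\sum_{i,j}(z_{ij}-x_ix_j)^2$. So $Q=F=0$ holds exactly when $s=\sum x_i^2$ and $z_{ij}=x_ix_j$ for all $i,j$.

Replace each product $x_ix_j$ in the original system by $z_{ij}$, and let $v$ be the tuple of all unknowns. The problem becomes a system of linear equations in $v$, including $x_1=a$, together with the quadratic equation $Q(v)=0$ and the cubic equation $F(v)=0$.

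**Step 2: express both equations in $E$.** We use the identities

$$
\begin{aligned}
4qpX&=q(X+p)^2-q(X-p)^2,\\
2qpp'&=q(X+p+p')^2-q(X+p)^2-q(X+p')^2+qX^2.
\end{aligned}
$$

Apply the first to each monomial of $Q$ and the second to each monomial of $F$. This gives integer affine forms $p_l(v),q_l(v)$ with

$$4\big(Q(v)X+F(v)\big)=\sum_{l=1}^m q_l(v)\,\big(X+p_l(v)\big)^2.$$

For $\tau=(0,1)$ and $y=(X^2,0)$ in $E$, we have $\tau^py^q\tau^{-p}=(q(X+p)^2,0)$. Therefore $Q(v)=F(v)=0$ is equivalent to

$$\prod_{l=1}^m\tau^{\alpha_l}y^{\beta_l}\tau^{\gamma_l}=1,\tag{3}$$

where the new unknowns satisfy the linear equations $\alpha_l=p_l(v)$, $\beta_l=q_l(v)$ and $\gamma_l=-\alpha_l$.

**Step 3: express the linear equations in $\mathbb Z^n$.** List all the unknowns as $\xi_1,\dots,\xi_k$, starting with those in (3) in order of appearance. Write all the linear equations as $M\xi=c(a)\in\mathbb Z^n$. The integer matrix $M$ does not depend on $a$.

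Let $M_j$ be the $j$th column of $M$. Let $h_j\in\{\tau,y\}$ be the element raised to the power $\xi_j$ in (3), and put $h_j=1$ for the remaining unknowns. Set $g_j=(h_j,M_j)\in E\times\mathbb Z^n$. Then

$$(1,c(a))\in\langle g_1\rangle\cdots\langle g_k\rangle$$

if and only if the original system has a solution with $x_1=a$. ∎

Since $\langle g\rangle=g^*(g^{-1})^*$, knapsack and rational subset membership are both undecidable in $E\times\mathbb Z^n$.

*Proof of Theorem B(3).* Shafrir [S2, Theorem 12] proves the following. For f.g. submonoids $M_1,\dots,M_k$ of any group $G$, there are a f.g. submonoid $M\le G\times H_5(\mathbb Z)$ and an element $h\in H_5(\mathbb Z)$ such that
$$M_1\cdots M_k=\{g\in G:(g,h)\in M\}.$$
Apply this with $G=E\times\mathbb Z^n$ and $M_j=\langle g_j\rangle$. ∎

## 6. A logarithmic bound

*Proof of Theorem C.* Write $[G,G]$ additively, and let $\pi$ be its projection to $\mathbb Z$. Our convention is $ux=xu[u,x]$. Fix a word $w$ in the letters $x_1,\dots,x_n$. A *run* is a maximal nonempty factor consisting of one repeated letter. We must find a word with the same value and few runs.

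Step 1 is a variant of Shafrir's exchange argument [S1]. Step 2 combines it with the subset-sum pigeonhole argument of Eisenbrand and Shmonin [ES].

**Step 1: put most letters into few runs.** Fix a letter $x$, and let $w'$ be $w$ with every $x$ deleted. Give each position $p\in\{0,\dots,|w'|\}$ the *height* $\eta(p)=[w'_{\le p},x]$ and the *level* $\pi\eta(p)$. When the copies of $x$ are reinserted, the value of the word depends only on the sum of their heights. Adjacent positions differ in level by at most $b$, so the set of levels has gaps of at most $b$.

Fix positions $p_-$ and $p_+$ of minimal and maximal level. Among placements with the original sum of heights, choose one that maximizes the sum of the squared levels. Subject to that, maximize the number of copies at $p_-$ and $p_+$.

We claim that fewer than $2b^2e^2$ copies have non-extreme level. Otherwise, order these copies by level, and take the lowest $b^2e^2$ and the highest $b^2e^2$.

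Each low copy can be moved to the next lower level, which changes its height by one of at most $be$ values. So $be$ of the low copies admit the same change $(-d,g)$, where $1\le d\le b$. Likewise, $be$ of the high copies admit the same change $(d',g')$, where $1\le d'\le b$.

Move $ed'$ of the former down and $ed$ of the latter up. The sum of heights is unchanged. If $\lambda$ is a number weakly between the levels of the two groups, then $\sum(\text{level}-\lambda)^2$ strictly increases. Hence so does the sum of the squared levels. This contradiction proves the claim.

There are at most $2e$ heights of extreme level. If $e$ copies outside $\{p_-,p_+\}$ shared such a height, we could move them all to whichever of $p_\pm$ has the same level. This would change neither sum, contradicting our choice.

So fewer than $2b^2e^2+2e^2\le4b^2e^2$ copies lie outside $\{p_-,p_+\}$. Mark those copies.

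Do this for $x_1,\dots,x_n$ in turn. Treating $x_i$ does not change the relative order of the other letters. So it inserts at most two powers of $x_i$ into the subword formed by the unmarked copies of $x_1,\dots,x_{i-1}$, which adds at most four runs.

At the end, at most $D=4nb^2e^2$ letters are marked, and deleting them leaves at most $4n$ runs. Thus $w$ has the same value as a word $v_1\cdots v_{4n}$, where each $v_l$ is possibly empty and has at most $D$ letters different from some letter $y_l$.

**Step 2: eliminate runs.** Among all such tuples $(v_1,\dots,v_{4n})$ with this value, choose one with the least total number of runs.

Any $2n$ consecutive runs of $v_l$ contain a factor $x^iux^j$ in which $x^i$ and $x^j$ are distinct runs and $|u|\le D$. Indeed, if two of these runs are runs of $y_l$, take two successive runs of $y_l$. Otherwise some $n$ consecutive runs avoid $y_l$, and two of those have the same letter.

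Let $q$ be the least positive integer with

$$2^q>(2qbD+1)e.$$

Then $q=O(\log(2nbe))$. Suppose the total number of runs is at least $2n(q+4n)$. Then there are $q$ disjoint factors of the kind just described.

In each factor $x^iux^j$, moving one $x$ across $u$ changes the value by the central element $\pm[u,x]$, and $|\pi[u,x]|\le bD$. The subset sums of these $q$ commutators take at most $(2qbD+1)e$ values. So two different subsets have the same sum. Their difference is a nontrivial relation among the commutators with coefficients in $\{0,\pm1\}$.

Perform the corresponding moves simultaneously, and repeat until one of the runs becomes empty. This preserves the value of the word and the letter counts of every $v_l$, and it lowers the total number of runs. This is a contradiction.

Hence $k=2n(q+4n)=O(n^2+n\log(be))$ suffices. ∎

## 7. What remains open

The groups in Theorem B(2) and B(3) have class 3, so we do not determine the decidability thresholds within class 2. Also, the example in $U$ is a rational subset and is not presented as a f.g. submonoid. We do not determine which class-2 groups with $\delta\ge2$ have all their f.g. submonoids boundedly generated.
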